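\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_2(\CC)}
\newcommand{\PSL}{\mathrm{PSL}_2(\CC)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\bdy}{\partial}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Abelian surgeries on knots in homology spheres]{$\SL$-Abelian Surgeries on Knots in Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

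\begin{abstract}
Baldwin and Sivek proved that torus knots are the only knots in $S^3$ with infinitely many $\SL$-abelian Dehn surgeries, and the only ones with thin enhanced A-polynomial. They asked whether, for knots with irreducible exterior in an arbitrary 3-manifold, these properties characterize the Seifert fibered spaces over the disk with at most two singular fibers. We show that the answer is no for both properties, even in integer homology spheres. We then classify the knots in integer homology spheres that have irreducible exterior and infinitely many $\SL$-abelian surgeries. Besides the Seifert fibered exteriors there is exactly one further family, obtained by gluing a cable space to a torus knot exterior so that the fiber meets the meridian. For other ambient manifolds we show that the exterior may even have a hyperbolic piece.

\bigskip

\noindent 2020 {\em Mathematics Classification:} Primary 57K31. Secondary 57K10, 57K30.
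\end{abstract}

\maketitle

\section{Introduction}

\subsection{Averse knots}
Let $M$ be the exterior of a knot in a closed, connected, oriented 3-manifold. For a slope $\gamma$ on $\bdy M$, let $M(\gamma)$ be the corresponding Dehn filling, and let $\Delta(\gamma,\gamma')$ be the distance between two slopes. A 3-manifold is \emph{$\SL$-abelian} if all homomorphisms from its fundamental group to $\SL$ have abelian image. We call $M$ \emph{averse} if $M(\gamma)$ is $\SL$-abelian for infinitely many $\gamma$.

The boundary eigenvalues of the irreducible representations $\pi_1(M)\to\SL$ sweep out a plane curve, together with finitely many points. The defining polynomial of this curve is the \emph{enhanced A-polynomial} \cite{NiZ}, and $M$ is \emph{thin} if its Newton polygon lies in a line.

A Seifert fibered space over the disk with at most two singular fibers is thin. It is also averse, since it has infinitely many lens space fillings. Sivek and Zentner \cite{SZ} conjectured that only torus knots in $S^3$ have infinitely many $\SU$-abelian surgeries. Baldwin and Sivek \cite{BS} proved the $\SL$ version: a knot in $S^3$ is averse if and only if it is thin, if and only if it is a torus knot or the unknot. They then asked what happens in other manifolds \cite[Question 1.8]{BS}.

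\begin{question}[Baldwin--Sivek]\label{question}
Let $M$ be an irreducible knot exterior in a 3-manifold. Is $M$ averse, or thin, precisely when it is Seifert fibered over the disk with at most two singular fibers?
\end{question}

In this paper we answer Question \ref{question} in the negative, and we find all the averse knots in integer homology spheres.

\subsection{Knots in homology spheres}
A \emph{cable space} is a Seifert fibered space over the annulus with one singular fiber, of order $q\ge 2$.

\begin{define}\label{def:motegi}
A \emph{Motegi exterior} is a manifold $E\cup W$, where $E$ is the exterior of a non-trivial torus knot in $S^3$, $W$ is a cable space, and $\bdy E$ is glued to a component of $\bdy W$ so that the meridian of $E$ is a fiber of $W$.
\end{define}

We use this name because the toroidal $\SL$-abelian manifolds discovered by Motegi \cite{Mot} are Dehn fillings of these manifolds.

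\begin{theorem}\label{thm:examples}
Every Motegi exterior is the exterior of a knot in an integer homology sphere. It is irreducible, toroidal, averse and thin. It is not the exterior of a knot in $S^3$.
\end{theorem}

So both parts of Question \ref{question} have a negative answer. Our main result says that in homology spheres there are no other averse counterexamples.

\begin{theorem}\label{thm:main}
Let $K$ be a knot in an integer homology sphere, with irreducible exterior $M$. Then $K$ has infinitely many $\SL$-abelian surgeries if and only if one of the following holds.
\begin{enumerate}
\item $M$ is Seifert fibered over the disk with at most two singular fibers.
\item $M$ is a Motegi exterior.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:pieces}
Let $K$ and $M$ be as in Theorem \ref{thm:main}. If the JSJ decomposition of $M$ has a hyperbolic piece, or more than two pieces, then $K$ has only finitely many $\SL$-abelian surgeries.
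\end{corollary}

Theorems \ref{thm:examples} and \ref{thm:main} also recover the classification of averse knots in $S^3$ \cite[Theorem 1.1]{BS}, with a different proof. The argument in \cite{BS} goes through the fiberedness and the Alexander polynomials of instanton L-space knots in $S^3$. We use gauge theory only to exclude essential tori of winding number zero. After that we follow slopes and representations through the JSJ decomposition, one piece at a time.

The hypothesis on homology in Theorem \ref{thm:main} cannot be dropped.

\begin{theorem}\label{thm:hyperbolic}
There is an irreducible knot exterior that is averse and thin and has a hyperbolic JSJ piece.
\end{theorem}

We do not classify the averse knots in arbitrary 3-manifolds, or the thin knots in homology spheres.

Several ideas below come from earlier work. Crossing two curves in the pillowcase to build a representation of a splice is due to Zentner \cite{Ze}, and we use the later developments of this method in \cite{LPZ, GSZ}. Extending representations of a companion by abelian representations of the pattern is standard; see \cite{NiZ, SZ}. The accompanying homological correspondence between slopes was applied to boundary slopes of cable knots by Klaff and Shalen \cite{KS} and by Kalfagianni and Tran \cite{KT}. Our flexible slopes are related to the killing slopes that Schilder \cite{Sch} used to study A-polynomials of satellites of graph knots.

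\subsection{Organization}
In Section \ref{sec:characters} we introduce a weak form of averseness that passes to companions. In Section \ref{sec:zero} we show that the essential tori in an averse manifold have non-zero winding number. Section \ref{sec:flexible} deals with Seifert fibered pieces and contains the proof of Theorem \ref{thm:examples}. Theorem \ref{thm:main} is proved in Section \ref{sec:classification}, and Theorem \ref{thm:hyperbolic} in Section \ref{sec:other}.

\section{Slopes and Boundary Characters}\label{sec:characters}

This section translates averseness into a condition on boundary eigenvalues. Its two results, Lemmas \ref{lem:slope} and \ref{lem:inherit}, are the basis of the induction in Section \ref{sec:classification}.

\subsection{Preliminaries}
All 3-manifolds are compact, connected and orientable. Representations take values in $\SL$ unless we say otherwise. We use the same letter for a slope and for a primitive class representing it. Two slopes at distance one are \emph{dual}. We will often use that the centralizer of a non-central element of $\SL$ is abelian.

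A \emph{homology solid torus} is a 3-manifold $M$ with torus boundary and $H_1(M)\cong\ZZ$. These are exactly the exteriors of knots in integer homology spheres. The map $H_1(\bdy M)\to H_1(M)$ is onto, and its kernel is generated by a slope $\lambda_M$. A slope $\gamma$ represents $\pm\Delta(\gamma,\lambda_M)$ times a generator of $H_1(M)$. Every representation of $\pi_1(\bdy M)$ that kills $\lambda_M$ extends to an abelian representation of $\pi_1(M)$.

A torus $T$ in the interior of $M$ splits it as $M=X\cup_T C$, where $\bdy C=T$. Since $C$ lies in a homology sphere, it is a homology solid torus. Fix a slope $\mu_M$ dual to $\lambda_M$. Filling $X$ along $\mu_M$ and $\lambda_C$ gives a homology sphere, in which $X$ is the exterior of a two-component link with meridians $\mu_M$ and $\lambda_C$. Hence, with suitable orientations,
\begin{equation}\label{eq:homology}
H_1(X)=\ZZ\mu_M\oplus\ZZ\lambda_C,\qquad \mu_C=w\mu_M,\qquad \lambda_M=w\lambda_C,
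\end{equation}
where $\mu_C$ is a slope on $T$ dual to $\lambda_C$ and $w\ge 0$ is the linking number. We call $w$ the \emph{winding number} of $T$. The map $H_1(C)\to H_1(M)$ is multiplication by $\pm w$, so winding numbers of nested tori multiply.

\subsection{Weakly averse manifolds}
Let $\N(M)$ be the set of homomorphisms $\chi:H_1(\bdy M)\to\CC^*$ for which $\mathrm{diag}(\chi,\chi^{-1})$ extends to a \emph{non-abelian} representation of $\pi_1(M)$. By Chevalley's theorem it is a constructible subset of $\mathrm{Hom}(H_1(\bdy M),\CC^*)\cong(\CC^*)^2$.

\begin{define}
We call $M$ \emph{weakly averse} if there are infinitely many slopes $\gamma$ such that $\chi(\gamma)\ne1$ for all $\chi\in\N(M)$.
\end{define}

An averse manifold is weakly averse.

\begin{lemma}\label{lem:slope}
Let $M$ be weakly averse.
\begin{enumerate}
\item There is a slope $r$ such that $\chi(r)$ takes only finitely many values on $\N(M)$.
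\item If $r'$ is a slope and $\chi(r')$ takes only finitely many values on some infinite subset of $\N(M)$, then $r'=r$.
\item $\N(M)$ does not contain a whole set $\{\chi \mid \chi(f)=\ve\}$, where $f$ is a slope and $\ve=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the infinite set of slopes in the definition. Consider an irreducible curve $\Gamma\subset(\CC^*)^2$ with all but finitely many of its points in $\N(M)$. Let $\overline\Gamma$ be its smooth projective model, of genus $g$, and let $S\subset\overline\Gamma$ be the finite set of points that do not map into $\N(M)$. Each $\gamma\in H_1(\bdy M)$ defines a rational function $F_\gamma(\chi)=\chi(\gamma)$ on $\overline\Gamma$, whose zeros and poles lie in $S$.

If $\gamma\in G$, then $F_\gamma^{-1}\{0,1,\infty\}\subset S$. By the Riemann--Hurwitz formula, $F_\gamma$ is constant or has degree at most $|S|+2g-2$. So for each $p\in S$ the integral linear form $\gamma\mapsto \mathrm{ord}_p(F_\gamma)$ is bounded on $G$. At least one of these forms is non-zero, as $\Gamma$ is not a point.

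Two independent forms cannot both be bounded on the infinite set $G$. Therefore the forms coming from all $p$ and all $\Gamma$ have a common null slope $r$, and $\chi(r)$ is constant on every such $\Gamma$. If $\N(M)$ were two-dimensional, it would contain a non-empty Zariski open set, and there would be a curve $\Gamma$ as above on which $\chi(r)$ is not constant. So $\N(M)$ lies in a finite union of points and curves $\Gamma$. This proves (1).

Two distinct slopes generate a subgroup of finite index in $H_1(\bdy M)$, so only finitely many $\chi$ take given values on both. This gives (2). For (3), note that for every slope $\gamma\neq f$ there is a $\chi$ with $\chi(f)=\ve$ and $\chi(\gamma)=1$.
\end{proof}

\begin{lemma}\label{lem:inherit}
Let $M=X\cup_T C$ be a weakly averse homology solid torus, where $T$ has non-zero winding number. Then $C$ is weakly averse.
\end{lemma}

\begin{proof}
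By \eqref{eq:homology}, both $H_1(\bdy M;\QQ)$ and $H_1(T;\QQ)$ map isomorphically to $H_1(X;\QQ)$. This gives a bijection $\gamma\mapsto\gamma'$ from the slopes on $\bdy M$ to the slopes on $T$. The kernel of $H_1(T)\to H_1(X)/\la\gamma\ra$ consists of multiples of $\gamma'$.

Suppose that $\chi\in\N(C)$ and $\chi(\gamma')=1$. Then $\chi$ descends to a subgroup of $H_1(X)/\la\gamma\ra$. Since $\CC^*$ is divisible, it extends to a character $\psi$ of the whole group. Glue the diagonal representation of $\pi_1(X)$ defined by $\psi$ to a non-abelian representation of $\pi_1(C)$ extending $\mathrm{diag}(\chi,\chi^{-1})$. This shows that $\psi|_{\bdy M}\in\N(M)$, and we have $\psi(\gamma)=1$. So the slopes that witness weak averseness of $M$ map to slopes that witness it for $C$.
\end{proof}

\section{Tori of Winding Number Zero}\label{sec:zero}

The goal of this section is the following.

\begin{proposition}\label{prop:winding}
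Every essential torus in an irreducible, averse homology solid torus has non-zero winding number.
\end{proposition}

\subsection{Results from gauge theory}
We need two known theorems.

\begin{theorem}[Zentner \cite{Ze}]\label{thm:zentner}
Every integer homology sphere other than $S^3$ has an irreducible representation in $\SL$.
\end{theorem}

The \emph{pillowcase} of a torus $T$ is the space of conjugacy classes of representations $\pi_1(T)\to\SU$. Given a basis of $\pi_1(T)$, write the eigenvalues of the two generators as $e^{i\alpha}$ and $e^{i\beta}$. The pillowcase is the quotient of $(\mathbb{R}/2\pi\ZZ)^2$ by $(\alpha,\beta)\mapsto(-\alpha,-\beta)$. It is a 2-sphere, made of two squares glued along the four \emph{edges} $\alpha=0$, $\alpha=\pi$, $\beta=0$ and $\beta=\pi$. For a knot $J$, let $\mathcal I(J)$ be the image, in the pillowcase of the boundary torus, of the $\SU$ representations of its exterior.

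\begin{theorem}[Ghosh--Sivek--Zentner \cite{GSZ}]\label{thm:gsz}
Let $J$ be a null-homologous knot in a rational homology sphere, whose exterior is irreducible and has incompressible boundary. Let $p_+$ and $p_-$ be the two points of the pillowcase at which the longitude of $J$ is $-I$ and the meridian is $\pm I$. If $\mathcal I(J)$ contains neither point, then it contains a simple closed curve that separates them.
\end{theorem}

This combines two results of \cite{GSZ}: the non-vanishing of the instanton homology of zero-surgery on $J$, and the construction of an essential curve from that non-vanishing. It extends work of Zentner \cite{Ze} for $S^3$ and of Lidman, Pinz\'on-Caicedo and Zentner \cite{LPZ} for homology spheres. The next two facts are well known.

\begin{lemma}\label{lem:edges}
Let $J$ be a null-homologous knot in an $\SL$-abelian rational homology sphere, and let $\rho$ be an $\SU$ representation of its exterior.
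\begin{enumerate}
\item If $\rho$ sends the meridian to $\pm I$, then it sends the longitude to $I$.
\item If $J\subset S^3$, there is a neighborhood of $\{\pm I\}$, depending only on $J$, such that $\rho$ is abelian whenever it sends the meridian into this neighborhood.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a homomorphism from the knot group to $\{\pm1\}$ that sends the meridian to $-1$ and the longitude to $1$. After multiplying by it, we only need to consider meridians equal or close to $I$.

In (1), $\rho$ now factors through the ambient manifold. So it is abelian and kills the longitude.

In (2), let the $n$ Wirtinger generators map to the unit quaternions $\cos\alpha+u_j\sin\alpha$, where the $u_j$ are unit imaginary quaternions and $\alpha>0$ is small. Let $\delta$ be the diameter of $\{u_1,\dots,u_n\}$. Each $u_{j+1}$ is obtained from $u_j$ by a rotation through $\pm2\alpha$ about some $u_k$, so $|u_{j+1}-u_j|\le2\alpha\delta$. Thus $\delta\le 2n\alpha\delta$, and $\delta=0$ once $2n\alpha<1$.
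\end{proof}

\subsection{The proof of Proposition \ref{prop:winding}}
Suppose that $M=X\cup_T C$ is irreducible and averse, where $T$ is essential and $w=0$.

\smallskip

\textbf{Step 1.} There is a slope $\gamma\ne\lambda_M$ such that $M(\gamma)$ is $\SL$-abelian and irreducible, and $T$ is incompressible in $M(\gamma)$.

Any two reducible fillings of $M$ are at distance at most one \cite{GL2}, so there are at most three. If no incompressible annulus joins $T$ to $\bdy M$, then the same bound holds for the fillings in which $T$ compresses \cite{Wu}. If there is such an annulus, with slope $r_0$ on $\bdy M$, then $T$ is incompressible in $M(\gamma)$ whenever $\Delta(\gamma,r_0)>1$ \cite[Theorem 2.4.3]{CGLS}. In that case $r_0$ is homologous to a curve on $T$, so $r_0=\lambda_M$ because $w=0$.

Finally, an $\SL$-abelian filling with $\Delta(\gamma,\lambda_M)=1$ is $S^3$, by Theorem \ref{thm:zentner}. As $M$ is not a solid torus, it has at most one such filling \cite{GL1}. So all but finitely many of the $\SL$-abelian slopes have the required properties. Fix one of them, $\gamma$.

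\smallskip

\textbf{Step 2.} The manifolds $C$ and $X(\gamma)$ are irreducible and have incompressible boundary. By \eqref{eq:homology},
$$H_1(X(\gamma))=\ZZ\lambda_C\oplus\ZZ/\Delta(\gamma,\lambda_M),$$
and $\mu_C$ is zero in this group. Let $J_1$ and $J_2$ be the cores of the fillings
$$Z_1=C(\mu_C)\qquad\text{and}\qquad Z_2=X(\gamma)(\lambda_C).$$
Both knots are null-homologous. The knot $J_1$ has meridian $\mu_C$ and longitude $\lambda_C$, while $J_2$ has meridian $\lambda_C$ and longitude $\mu_C$.

A representation of $\pi_1(C)$ that kills $\mu_C$ extends over $X(\gamma)$, through the projection $H_1(X(\gamma))\to\ZZ\lambda_C$. A representation of $\pi_1(X(\gamma))$ that kills $\lambda_C$ extends over $C$. Since $M(\gamma)$ is $\SL$-abelian, so are $Z_1$ and $Z_2$. By Theorem \ref{thm:zentner} we have $Z_1=S^3$.

\smallskip

\textbf{Step 3.} On the pillowcase of $T$ use the coordinate $\alpha$ for $\mu_C$ and $\beta$ for $\lambda_C$. By Lemma \ref{lem:edges}(1), Theorem \ref{thm:gsz} applies to both knots. We get simple closed curves $c_1\subset\mathcal I(J_1)$ and $c_2\subset\mathcal I(J_2)$, where $c_1$ separates $(0,\pi)$ from $(\pi,\pi)$, and $c_2$ separates $(\pi,0)$ from $(\pi,\pi)$.

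By Lemma \ref{lem:edges}(2), near the edges $\alpha=0$ and $\alpha=\pi$ the set $\mathcal I(J_1)$ lies in the arc $\beta=0$. This arc ends on those two edges, so the simple closed curve $c_1$ misses them. It follows that $c_1$ separates the edge $\alpha=0$ from the edge $\alpha=\pi$.

The points $(\pi,0)$ and $(\pi,\pi)$ are joined by the edge $\alpha=\pi$, and also by the union of the other three edges. The curve $c_2$ meets both paths. By Lemma \ref{lem:edges}(1), a point of $c_2$ with $\beta\in\{0,\pi\}$ has $\alpha=0$. So $c_2$ meets both the edge $\alpha=0$ and the edge $\alpha=\pi$.

Hence $c_1$ and $c_2$ meet at a point with $0<\alpha<\pi$. After conjugation, the corresponding representations of $\pi_1(C)$ and $\pi_1(X(\gamma))$ agree on $T$, and they define a representation of $\pi_1(M(\gamma))$. It is non-trivial on the null-homologous curve $\mu_C$, so it is not abelian. This contradicts the choice of $\gamma$. \qed

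\section{Flexible Slopes}\label{sec:flexible}

In this section we show that the manifolds listed in Theorem \ref{thm:main}, other than the solid torus, have many representations that are central on one particular slope. We also prove Theorem \ref{thm:examples}.

\subsection{Splittings along a pair of pants}
Let $P$ be the product of a pair of pants and a circle. A \emph{splitting} of a homology solid torus $M$ is a decomposition $M=P\cup C\cup R$, where $\bdy P=\bdy M\sqcup\bdy C\sqcup\bdy R$. The pieces $C$ and $R$ are homology solid tori. We write $\pi_1(P)=\la y,z\ra\times\la f\ra$, with
$$\pi_1(\bdy C)=\la y,f\ra,\qquad \pi_1(\bdy R)=\la z,f\ra,\qquad \pi_1(\bdy M)=\la yz,f\ra,$$
and we set $d_C=\Delta(f,\lambda_C)$ and $d_R=\Delta(f,\lambda_R)$.

The group $H_1(M)$ is the quotient of $H_1(C)\oplus H_1(R)$ that identifies the two images of $f$. Therefore
\begin{equation}\label{eq:coprime}
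\gcd(d_C,d_R)=1,\qquad \Delta(f,\lambda_M)=d_Cd_R,
\end{equation}
and the winding number of $\bdy C$ is $d_R$. Conversely, such a union is a homology solid torus whenever $d_C$ and $d_R$ are coprime.

By the \emph{projective order} of a matrix, or of a representation, we mean the order of its image in $\PSL$.

\begin{lemma}\label{lem:abelian}
Let $C$ be a homology solid torus, let $f,y$ be dual slopes, and suppose that $d=\Delta(f,\lambda_C)\ge2$. Let $\ve=\pm1$, with $\ve=-1$ if $d$ is even. Then $\pi_1(C)$ has a diagonal representation that sends $f$ to $\ve I$ and $y$ to a matrix of projective order $d$.
\end{lemma}

\begin{proof}
Send a generator of $H_1(C)$ to $\mathrm{diag}(t,t^{-1})$, where $t=e^{\pi i/d}$ if $\ve=-1$ and $t=e^{2\pi i/d}$ if $\ve=1$. This matrix has projective order $d$, and $f$ and $y$ generate $H_1(C)$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $M=P\cup C\cup R$ be a splitting. Suppose that $\pi_1(C)$ and $\pi_1(R)$ have representations that send $f$ to the same central element $\ve I$, and send $y$ and $z$, respectively, to non-central diagonalizable matrices. Then every non-central representation $\sigma$ of $\pi_1(\bdy M)$ with $\sigma(f)=\ve I$ extends to a non-abelian representation of $\pi_1(M)$.
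\end{lemma}

\begin{proof}
For any $t\in\CC$ we may conjugate the two representations separately so that $y$ and $z$ map to
$$A=\begin{pmatrix}a&1\\0&a^{-1}\end{pmatrix}\qquad\text{and}\qquad B=\begin{pmatrix}b&0\\t&b^{-1}\end{pmatrix},$$
where $a,b\ne\pm1$ are fixed. Since $f$ maps to the center, they then combine to a representation of $\pi_1(M)$. The upper right entries of $AB$ and $BA$ are $b^{-1}$ and $b$. So $A$ and $B$ do not commute, and $AB$ is not central. The trace of $AB$ is $ab+(ab)^{-1}+t$, and we choose $t$ to make it the trace of $\sigma(yz)$. Two non-central elements of $\SL$ with equal traces are conjugate, and the lemma follows.
\end{proof}

\subsection{Flexible slopes of Seifert spaces and Motegi exteriors}

\begin{define}\label{def:flexible}
Let $h$ be a slope on the boundary of a homology solid torus $C$, and let $D=\Delta(h,\lambda_C)$. A sign $\ve=\pm 1$ is \emph{admissible} for $h$ if every representation $\sigma$ of $\pi_1(\bdy C)$ with $\sigma(h)=\ve I$, whose projective order is infinite or does not divide $D$, extends to a non-abelian representation of $\pi_1(C)$. The slope $h$ is \emph{flexible} if $D\ge6$ and some sign is admissible.
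\end{define}

If $h$ is flexible and $D$ is odd, then both signs are admissible. Indeed, we may multiply representations by the non-trivial homomorphism $H_1(C)\to\{\pm1\}$, which sends $h$ to $(-1)^D$.

\begin{lemma}\label{lem:seifert}
Let $C$ be a homology solid torus that is Seifert fibered over the disk with two singular fibers, and let $h$ be the fiber slope. Then every non-central representation of $\pi_1(\bdy C)$ that sends $h$ to $-I$ extends to a non-abelian representation of $\pi_1(C)$. Moreover, $h$ is flexible.
\end{lemma}

\begin{proof}
There is a splitting of $C$, with $f=h$, whose two pieces are neighborhoods of the singular fibers. By \eqref{eq:coprime} the orders of these fibers are coprime, and $\Delta(h,\lambda_C)$ is their product, so it is at least $6$. Now apply Lemmas \ref{lem:abelian} and \ref{lem:product} with $\ve=-1$.
\end{proof}

Next let $M=E\cup W$ be a Motegi exterior, where $E$ is the exterior of the $(a,b)$-torus knot and $|ab|\ge 6$. Let $f$ be the fiber of $W$, which is the meridian of $E$, and let $h=abf+\lambda_E$ be the fiber of $E$. We have a splitting $M=P\cup E\cup R$, where $R$ is a solid torus, $d_E=1$ and $d_R=q$. In particular $M$ is a homology solid torus.

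Since $h$ is dual to $f$, we may take $y=h$. Let $g$ generate $H_1(R)$, with $f=qg$ and $z=jg$, where $\gcd(j,q)=1$. Then
\begin{equation}\label{eq:cable}
H_1(W)=\ZZ h\oplus\ZZ g,\qquad H_1(\bdy M)=\{uh+vg\mid v\equiv ju \!\!\pmod q\}.
\end{equation}
The class $m=qh$ is primitive in $H_1(\bdy M)$, which has index $q$ in $H_1(W)$. The group $H_1(M)$ is generated by $g$, and there $h=abq\,g$. So a slope $\gamma=uh+vg$ on $\bdy M$ satisfies
\begin{equation}\label{eq:distances}
\Delta(\gamma,m)=|v|,\qquad \Delta(\gamma,\lambda_M)=|abq\,u+v|.
\end{equation}

\begin{lemma}\label{lem:motegi}
The slope $m$ of a Motegi exterior $M$ is flexible. No slope is dual to both $m$ and $\lambda_M$.
\end{lemma}

\begin{proof}
By \eqref{eq:distances} we have $D=\Delta(m,\lambda_M)=|ab|q^2\geq 6$. We check that the sign $(-1)^q$ is admissible. Choose a slope $\gamma=uh+g$, which is dual to $m$. Let $\sigma$ be a representation of $\pi_1(\bdy M)$ with $\sigma(m)=(-1)^qI$, whose projective order is infinite or does not divide $D$. Then $\sigma(\gamma)^q$ is not central.

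Define an abelian representation of $\pi_1(W)$ by $h\mapsto-I$ and $g\mapsto(-1)^u\sigma(\gamma)$. It restricts to $\sigma$ on $\bdy M$. On $\bdy E$ it sends $h$ to $-I$ and $f$ to $\pm\sigma(\gamma)^q$. By Lemma \ref{lem:seifert} it extends over $E$ to a non-abelian representation.

If $\gamma=uh+vg$ is dual to $m$, then $v=\pm1$, and $u\ne0$ by \eqref{eq:cable}. Hence $\Delta(\gamma,\lambda_M)\ge|ab|q-1>1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:examples}}
We have seen that $M=E\cup W$ is a homology solid torus. Both pieces are irreducible with incompressible boundary, and $W$ is not a product. So $M$ is irreducible and $\bdy E$ is an essential torus.

Let $\rho$ be a non-abelian representation of $\pi_1(M)$. We claim that
\begin{equation}\label{eq:claim}
\rho(f)\ne\pm I,\qquad \rho|_{\pi_1(W)}\text{ is abelian},\qquad \rho(h)=\pm I.
\end{equation}
Suppose that $\rho(f)$ is central. Since $f$ normally generates $\pi_1(E)$, the representation $\rho$ is central on $\pi_1(E)$. But $\pi_1(M)$ is generated by $\pi_1(E)$ and the singular fiber of $W$, so $\rho$ would be abelian. Thus $\rho(f)$ is not central.

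As $f$ is central in $\pi_1(W)$, the image of $\pi_1(W)$ lies in the centralizer of $\rho(f)$, which is abelian. If the image of $\pi_1(E)$ were abelian, it would lie in this centralizer too. So it is not abelian. Since $h$ is central in $\pi_1(E)$, we get $\rho(h)=\pm I$. This proves \eqref{eq:claim}.

By \eqref{eq:claim} we have $\rho(m)=\rho(h)^q=\pm I$. So all the boundary eigenvalues of irreducible representations satisfy $\chi(m)^2=1$, and $M$ is thin.

Now let $\gamma=uh\pm g$ be one of the infinitely many slopes dual to $m$. If $\rho(\gamma)=I$, then \eqref{eq:claim} gives $\rho(g)=\pm I$, and so $\rho(f)=\pm I$. This contradicts \eqref{eq:claim}. Hence $M(\gamma)$ is $\SL$-abelian, and $M$ is averse.

Finally, suppose that $M(\gamma)=S^3$ for some $\gamma=uh+vg$. Then $\bdy E$ bounds a solid torus, which must be $W(\gamma)$. Its meridian is $f$, because this is the only $S^3$ filling of $E$ \cite{Mos}. But $f=qg$ vanishes in $H_1(W)/\la\gamma\ra$ only if $\gamma=f$, and $H_1(W(f))\cong\ZZ\oplus\ZZ/q$. So $W(\gamma)$ is not a solid torus, a contradiction. \qed

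\subsection{Flexible fibers}
The last lemma of this section describes what happens when a flexible slope is glued to a fiber.

\begin{lemma}\label{lem:fiber}
Let $M=P\cup C\cup R$ be a splitting in which $f$ is a flexible slope of $C$.
\begin{enumerate}
\item If $d_R\ne0$, then $\N(M)$ contains infinitely many $\chi$ with $\chi(f)=\pm1$.
\item If $d_R\ge2$, then $\N(M)$ contains $\{\chi\mid\chi(f)=\ve\}$ for some sign $\ve$. In particular, $M$ is not weakly averse.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ve$ be admissible. Since $d_R\ne0$, there is a diagonal representation of $\pi_1(R)$ that sends $f$ to $\ve I$. For every $s\in\CC^*$ of infinite order, $\pi_1(C)$ has a non-abelian representation with $f\mapsto\ve I$ and $y\mapsto\mathrm{diag}(s,s^{-1})$. Gluing these gives infinitely many elements of $\N(M)$.

(2) If $d_R$ is even, then $d_C$ is odd by \eqref{eq:coprime}, and both signs are admissible. So we can choose an admissible $\ve$ to which Lemma \ref{lem:abelian} applies. We get a diagonal representation $\rho_R$ of $\pi_1(R)$ such that $\rho_R(f)=\ve I$ and $\rho_R(z)$ has projective order $d_R$.

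Let $\chi(f)=\ve$. If $\chi(yz)\ne\pm1$, then $\chi\in\N(M)$ by Lemma \ref{lem:product}, applied to $\rho_R$ and one of the representations of $\pi_1(C)$ used in (1). If $\chi(yz)=\eta=\pm1$, set $\sigma(f)=\ve I$ and $\sigma(y)=\eta\rho_R(z)^{-1}$. The projective order of $\sigma$ is $d_R$, which is at least $2$ and coprime to $d_C$. So $\sigma$ extends to a non-abelian representation of $\pi_1(C)$. Gluing it to $\rho_R$ shows again that $\chi\in\N(M)$.

The last statement follows from Lemma \ref{lem:slope}(3).
\end{proof}

\section{The Classification}\label{sec:classification}

We will deduce Theorem \ref{thm:main} from the following statement, whose proof uses no gauge theory.

\begin{proposition}\label{prop:classification}
Let $M$ be an irreducible homology solid torus with incompressible boundary. Suppose that $M$ is weakly averse and that each essential torus in $M$ has non-zero winding number. Then $M$ is Seifert fibered over the disk with two singular fibers, or $M$ is a Motegi exterior.
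\end{proposition}

\subsection{The inductive setup}
We argue by induction on the number of JSJ pieces. Let $W$ be the piece that contains $\bdy M$, and write
$$M=W\cup C_1\cup\dots\cup C_k,\qquad T_i=\bdy C_i,\qquad \lambda_i=\lambda_{C_i},$$
where $k\ge0$. By Lemma \ref{lem:inherit} and the multiplicativity of winding numbers, every $C_i$ satisfies the hypotheses of the proposition. By induction it satisfies the conclusion. So by Lemmas \ref{lem:seifert} and \ref{lem:motegi} it has a flexible slope $h_i$, namely its fiber or its slope $m$. Let $\ve_i$ be an admissible sign for $h_i$.

Let $r$ be the slope on $\bdy M$ given by Lemma \ref{lem:slope}. The piece $W$ is hyperbolic or Seifert fibered, and we treat these cases separately.

\subsection{Hyperbolic pieces}
We use the following bound. It combines Thurston's hyperbolization theorem with the distance bounds for fillings that contain essential spheres, disks, annuli or tori, due to several authors; see \cite{Go1} and the survey \cite{Go2}.

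\begin{theorem}\label{thm:five}
If a finite-volume hyperbolic 3-manifold has at least two cusps, then any two slopes on one cusp that give non-hyperbolic fillings are at distance at most $5$.
\end{theorem}

\begin{lemma}\label{lem:nothyp}
The piece $W$ is not hyperbolic.
\end{lemma}

\begin{proof}
Suppose that it is. Since $\Delta(h_i,\lambda_i)\ge6$, we can apply Theorem \ref{thm:five} to $T_1,\dots,T_k$ in turn and choose $s_i\in\{h_i,\lambda_i\}$ so that $W'=W(s_1,\dots,s_k)$ is hyperbolic, with one cusp.

A lift $\rho_0$ of the holonomy of $W'$ lies in a holomorphic family of irreducible representations $\rho_u$, for $u$ near $0$ in $\CC$ \cite{Th, NeZ}. A basis of $H_1(\bdy M)$ has eigenvalues $\pm e^{u/2}$ and $\pm e^{v(u)/2}$, where $v(0)=0$ and $v'(0)$ is not real. For small $u\ne0$ the restriction of $\rho_u$ to $\bdy M$ is conjugate to $\mathrm{diag}(\chi_u,\chi_u^{-1})$, and $\chi_u(r)$ is a non-constant holomorphic function of $u$.

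Let $c_i$ be the core of the $i$-th filling. If the trace of $\rho_u(c_i)$ is not constant, then $\rho_u(c_i)$ has finite order for only countably many $u$. If the trace is constant, it does not lie in $(-2,2)$, because the holonomy group has no elliptic elements. Then $\rho_u(c_i)$ is always central or of infinite order.

So there is an uncountable set $U$ of small $u\ne0$ such that, for each $i$, either $\rho_u(c_i)$ is one fixed central matrix for all $u\in U$, or it has infinite order for all $u\in U$. Regard the $\rho_u$ as representations of $\pi_1(W)$ that kill the $s_i$.

We now adjust signs. Filling $W$ along $\mu_M,\lambda_1,\dots,\lambda_k$ gives a homology sphere, so these classes form a basis of $H_1(W)$. We can therefore prescribe a homomorphism $e:H_1(W)\to\{\pm1\}$ freely on the $\lambda_i$. For each $i$ there are three cases.

\smallskip

\underline{\textit{Case 1.}} Either $s_i=\lambda_i$ or $\rho_u(c_i)$ is central. Then $\rho_u(\lambda_i)=\pm I$, with the same sign for all $u\in U$. Choose $e(\lambda_i)$ to be this sign. The representation $e\rho_u$ kills $\lambda_i$, so it extends over $C_i$.

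\smallskip

\underline{\textit{Case 2.}} We have $s_i=h_i$, the matrix $\rho_u(c_i)$ has infinite order, and $\Delta(h_i,\lambda_i)$ is even. Then $h_i$ and $\lambda_i$ agree in $H_1(T_i;\ZZ/2)$. Choose $e(\lambda_i)=\ve_i$. The representation $e\rho_u$ sends $h_i$ to $\ve_iI$, so it extends over $C_i$ by flexibility.

\smallskip

\underline{\textit{Case 3.}} We have $s_i=h_i$, the matrix $\rho_u(c_i)$ has infinite order, and $\Delta(h_i,\lambda_i)$ is odd. Both signs are admissible, so $e\rho_u$ extends over $C_i$ for any choice of $e$.

\smallskip

Thus $e\rho_u$ extends to a non-abelian representation of $\pi_1(M)$, and $e\chi_u\in\N(M)$, for all $u\in U$. Since $U$ is uncountable, $\chi_u(r)$ takes infinitely many values on $U$. This contradicts Lemma \ref{lem:slope}(1).
\end{proof}

\subsection{Seifert fibered pieces}
We now know that $W$ is Seifert fibered. It lies in a homology sphere, so it contains no Klein bottle and no non-separating torus. Hence its base is a planar surface. Let $f$ be the fiber, let $q_1,\dots,q_n\ge2$ be the orders of the singular fibers, and put $d_i=\Delta(f,\lambda_i)$. Since $W$ is neither a solid torus nor a thickened torus, $n+k\ge2$.

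We use two kinds of splittings $M=P\cup C\cup R$, both with $P\subset W$ a union of fibers. In the first, $C$ is one of the $C_i$. In the second, $C$ is the part of $W$ over a disk containing exactly two cone points. In either case
\begin{equation}\label{eq:product}
d_R=\text{the product of the $q_j$ and $d_j$ that belong to $R$},
\end{equation}
because $H_1(R)/\la f\ra$ is the direct sum of the corresponding groups $\ZZ/q_j$ and $\ZZ/d_j$.

If $k=0$ and $n\ge3$, then in a splitting of the second kind $f$ is flexible for $C$ and $d_R\ge2$. This is impossible by Lemma \ref{lem:fiber}(2). So if $k=0$, then $n=2$ and the proposition holds. From now on let $k\ge1$.

\smallskip

\textbf{Step 1.} All the $d_i$ are non-zero.

In the splitting with $C=C_i$, the number $d_R$ is the winding number of $T_i$, so it is not zero. If $k\ge2$, the claim follows from \eqref{eq:product}. If $k=1$, then $n\ge1$. So $d_R\ge2$, and $d_1\ne0$ by \eqref{eq:coprime}.

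\smallskip

\textbf{Step 2.} There is at most one index $i$ with $h_i\ne f$. If there is one, then $r\ne f$.

Choose slopes $y_0$ on $\bdy M$ and $y_i$ on $T_i$, dual to $f$ and oriented so that $y_0=cf+y_1+\dots+y_k$ in $H_1(W;\QQ)$, for some $c\in\QQ$. The classes $f,y_1,\dots,y_k$ form a basis of this space. By Step 1, $\lambda_i$ is proportional to $y_i-a_if$ for some $a_i\in\QQ$. If $h_i\ne f$, then $h_i$ is proportional to $y_i-b_if$, where $b_i\ne a_i$.

Let $S$ be a non-empty set of indices $i$ with $h_i\ne f$. Put $s_i=h_i$ for $i\in S$ and $s_i=\lambda_i$ otherwise. The classes $f,s_1,\dots,s_k$ are linearly independent. So for each $t\in\CC^*$ of infinite order there is a character $\psi_t$ of $H_1(W)$ with
$$\psi_t(f)=t,\qquad \psi_t(h_i)=\ve_i\ \ (i\in S),\qquad \psi_t(\lambda_i)=1\ \ (i\notin S).$$
The diagonal representation defined by $\psi_t$ extends over all the $C_i$, and we can make it non-abelian on those with $i\in S$. The restrictions of the $\psi_t$ to $\bdy M$ therefore form an infinite subset of $\N(M)$.

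Let $r_S$ be the slope on $\bdy M$ proportional to
$$y_0-\Big(c+\sum_{i\in S}b_i+\sum_{i\notin S}a_i\Big)f.$$
Some non-zero multiple of $r_S$ is an integral combination of the $s_i$ in $H_1(W)$. So $\psi_t(r_S)$ takes only finitely many values, and $r_S=r$ by Lemma \ref{lem:slope}(2). In particular $r\ne f$. If $h_i\ne f$ and $h_j\ne f$ with $i\ne j$, then $r_{\{i\}}=r_{\{i,j\}}$. This gives $a_j=b_j$, a contradiction.

\smallskip

\textbf{Step 3.} We have $k=n=1$, $h_1\ne f$ and $r\ne f$.

Suppose that $h_i=f$, and take the splitting with $C=C_i$. Lemmas \ref{lem:fiber}(1) and \ref{lem:slope}(2) give $r=f$. Lemma \ref{lem:fiber}(2) gives $d_R=1$. By \eqref{eq:product} we have $n=0$, so there is an index $j\ne i$, and $d_j=1$. Since $\Delta(h_j,\lambda_j)\ge6$, it follows that $h_j\ne f$. Then $r\ne f$ by Step 2, a contradiction.

So $h_i\ne f$ for every $i$. By Step 2 we have $k=1$ and $r\ne f$, and hence $n\ge1$. If $n\ge2$, take a splitting of the second kind. It has $d_R\ne0$, by Step 1 and \eqref{eq:product}. Lemmas \ref{lem:fiber}(1) and \ref{lem:slope}(2) then give $r=f$, which is false. So $n=1$.

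\smallskip

\textbf{Step 4.} $M$ is a Motegi exterior.

By Step 3, $W$ is a cable space. Write $C=C_1$ and $h=h_1$. In the splitting $M=P\cup C\cup R$, the piece $R$ is a solid torus with $d_R\ge2$. By Lemma \ref{lem:abelian} it has a representation that sends $f$ to $-I$ and $z$ to a non-central diagonal matrix. Since $r\ne f$, only finitely many $\chi\in\N(M)$ satisfy $\chi(f)=-1$. So Lemma \ref{lem:product} shows the following.

\begin{itemize}
\item[($*$)] No representation of $\pi_1(C)$ sends $f$ to $-I$ and $y$ to a non-central diagonalizable matrix.
\end{itemize}

By ($*$), Step 1 and Lemma \ref{lem:abelian}, we have $\Delta(f,\lambda_C)=1$. Put $D=\Delta(h,\lambda_C)$ and $N=\Delta(h,f)\ge1$. In the basis $f,\lambda_C$ the primitive class $h$ has coordinates $(\pm D,\pm N)$, so $\gcd(D,N)=1$.

Suppose that $N\ge2$. Let $\sigma$ be the representation of $\pi_1(\bdy C)$ that sends $h$ to $\ve_1I$ and a slope dual to $h$ to $\mathrm{diag}(e^{\pi i/N},e^{-\pi i/N})$. Then $\sigma(f)=\pm I$, and $\sigma$ has projective order $N$, which does not divide $D$. By flexibility, $\sigma$ extends over $C$. Since $f$ generates $H_1(C)$, we can multiply by a sign character to arrange that $f$ maps to $-I$. This contradicts ($*$).

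So $f$ is dual to both $h$ and $\lambda_C$. By Lemma \ref{lem:motegi}, $C$ is not a Motegi exterior. Hence it is Seifert fibered over the disk with two singular fibers, and $h$ is its fiber. The filling $C(f)$ is then a lens space with trivial first homology, so it is $S^3$. Thus $C$ is the exterior of a non-trivial torus knot with meridian $f$, and $M$ is a Motegi exterior.

This completes the proof of Proposition \ref{prop:classification}. \qed

\subsection{The proof of Theorem \ref{thm:main}}
The manifolds in (1) have cyclic fundamental group after filling along any slope dual to the fiber, so they are averse. The manifolds in (2) are averse by Theorem \ref{thm:examples}.

Conversely, let $M$ be irreducible and averse. If $\bdy M$ is compressible, then $M$ is a solid torus and (1) holds. Otherwise $M$ is weakly averse, and by Proposition \ref{prop:winding} its essential tori have non-zero winding number. Proposition \ref{prop:classification} now gives (1) or (2). \qed

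\smallskip

Corollary \ref{cor:pieces} follows, since the manifolds in (1) and (2) have at most two JSJ pieces, all Seifert fibered.

\section{Knots in Other 3-Manifolds}\label{sec:other}

In Lemma \ref{lem:nothyp} it was essential that $\Delta(h_i,\lambda_i)\ge6$. In the presence of torsion in homology, the fiber and the rational longitude of a Seifert fibered piece can be dual. We use this to prove Theorem \ref{thm:hyperbolic}.

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
Let $X$ be a hyperbolic manifold with two boundary tori, one of which carries dual slopes $\alpha,\beta$ such that $X(\alpha)$ and $X(\beta)$ are solid tori. The Berge manifold is an example \cite{Be, MP}. Let $B$ be the orientable twisted $I$-bundle over the Klein bottle, so that
$$\pi_1(B)=\la a,b\mid aba^{-1}=b^{-1}\ra,\qquad \pi_1(\bdy B)=\la a^2,b\ra.$$
Form $M=X\cup B$ by gluing $a^2$ to $\alpha$ and $b$ to $\beta$. Then $M$ is irreducible, it has torus boundary, and $X$ is one of its JSJ pieces.

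We claim that every non-abelian representation $\rho$ of $\pi_1(M)$ has $\rho(a^2)=-I$.

Suppose first that $\rho(b)\ne\pm I$. Then $\rho(b)\ne\rho(b)^{-1}$, so $\rho(a)$ and $\rho(b)$ do not commute. Both commute with $\rho(a^2)$, which must therefore be central. It is not $I$, as $\rho(a)\ne\pm I$.

Suppose now that $\rho(b)=\pm I$. Then $\rho(\pi_1(X))$ is cyclic modulo the center, since $X(\beta)$ is a solid torus, and so it is abelian. If $\rho(a^2)$ were not central, the whole image of $\rho$ would lie in its centralizer. If $\rho(a^2)=I$, then $\rho$ would be central on $\pi_1(B)$. In both cases $\rho$ would be abelian. This proves the claim.

By the claim, the projectivization of $\rho|_{\pi_1(X)}$ factors through the solid torus $X(\alpha)$. If $m\subset\bdy M$ is the meridian of this solid torus, then $\rho(m)=\pm I$. So $M$ is thin.

Let $\gamma$ be dual to $m$, and suppose that $\rho(\gamma)=I$. Filling $X(\alpha)$ along $\gamma$ gives $S^3$, so $\rho$ is central on $\pi_1(X)$. The image of $\rho$ is then generated by $\rho(a)$ and central elements, and it is abelian, a contradiction. So $M(\gamma)$ is $\SL$-abelian for all $\gamma$ dual to $m$, and $M$ is averse.
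\end{proof}

\end{document}
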